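\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=magenta,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\PLS}{\mathsf{PLS}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\epsilon}

\title{A Short Proof That Pure Equilibrium Refinements\\ in Potential Games Are $\PLS$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perfect and proper equilibria are defined as limits in which the players' mistakes become
rare. Anagnostides, Balcan, Fragkia, Sandholm, Tewolde, and Zhang showed that finding a pure
equilibrium of either kind in a concise potential game is $\PLS$-complete. Their proof runs
best-response dynamics on polynomials in a symbolic perturbation.

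We give a shorter proof that computes only with numbers. Each player ranks their actions, a
profile of rankings is scored by one integer, and a move swaps two ranks. At any local
maximum, the top-ranked actions form a proper equilibrium. No interpolation, lexicographic
encoding, or theory of perturbed games is needed. We then apply the same idea to perfect
equilibria of polytope games. Finally, we shorten the same authors' doubly exponential lower
bound for mixed strategies, and raise its distance guarantee for three players from
$\Omega(1/n)$ to a constant.
\end{abstract}

\section{Introduction}

A game can have many Nash equilibria, and some of them survive only because nobody ever
errs. The \emph{perfect} equilibrium of \citet{Selten75} discards these by asking for
robustness to small mistakes. The \emph{proper} equilibrium of \citet{Myerson78} also asks
that costlier mistakes be much rarer than cheaper ones. A natural computational question is
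whether these demands make an equilibrium harder to find.

In \emph{potential games} \citep{Rosenthal73,Monderer96}, the benchmark is the pure Nash
equilibrium. One always exists, and finding one is complete for the local search class $\PLS$
\citep{Johnson88,Fabrikant04}. \citet{Source25} proved that pure perfect and pure proper
equilibria have the same complexity. The substance of their theorem is membership in $\PLS$,
since a condition on a limit has to be expressed as a local search with an integer objective.

To our knowledge, theirs is the only proof available. It keeps the mistake probability $\eps$
as a formal variable. Payoffs become polynomials in $\eps$, which are recovered by
interpolation, compared lexicographically, and finally rounded and packed into integers.
Properness then comes from the perturbed game of \citet{Kohlberg86}.

\subsection{Overview of our results}

Our main contribution is a direct proof of this theorem in full (Theorem~\ref{thm:main}).
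Scale the potential $\Phi$ to be integral, and take an integer $K>\sum_a|\Phi(a)|$. Let each
player $i$ give their actions distinct ranks $r_i(\cdot)\in\{0,1,2,\dots\}$, with no gaps,
and consider
\[
  V(r)=\sum_{a}\Phi(a)\,K^{r_1(a_1)+\dots+r_n(a_n)} .
\]
We show that if no swap of two ranks increases $V$, then the top-ranked actions form a proper
equilibrium. The proof is one identity followed by Cauchy's bound on the roots of a
polynomial.

The plan of doing local search on a perturbed potential is that of \citet{Source25}, and the
geometric weights are those of \citet{Kohlberg86}. What we add is the observation that the
potential, evaluated at a single perturbation, is already a valid objective.
Table~\ref{tab:compare} shows what this saves. The only outside result used in the proof is
the $\PLS$-completeness of local max-cut, and it is used only for hardness.

\begin{table}[ht]
\centering\small
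\caption{The two proofs of membership in $\PLS$.}
\label{tab:compare}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Step} & \textbf{\citet{Source25}} & \textbf{This paper}\\
\midrule
Size of circuit values & induction on gates & induction on gates\\
Evaluating a state & polynomial interpolation & one circuit evaluation\\
Integer objective & round and pack the coefficients & the value just computed\\
Local move & symbolic best response & swap two ranks\\
Properness & Kohlberg--Mertens perturbed game & definition and Cauchy's bound\\
Perfection & a separate perturbation & implied by properness\\
\bottomrule
\end{tabular}
\end{table}

We also revisit two other results of the same paper, neither of which is needed for the main
theorem. Theorem~\ref{thm:polytope} is their extension to polytope games, again proved without
symbolic computation. Theorem~\ref{thm:mixed} is their lower bound for mixed strategies, with
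a simpler construction and a larger distance.

\section{Preliminaries}

\subsection{Game classes}

A normal-form game has players $[n]$, explicitly listed action sets $\cA_i$ of size $m_i$, and
utilities $u_i$ on $\cA=\prod_i\cA_i$. In a mixed profile $x$, player $i$ plays $b\in\cA_i$
with probability $x_i(b)$, independently of the others. Functions on $\cA$ are extended to
mixed profiles by taking expectations.

\begin{definition}[Potential game]
A function $\Phi:\cA\to\mathbb{R}$ is a \emph{potential} for the game if
\[
  u_i(b,a_{-i})-u_i(c,a_{-i})=\Phi(b,a_{-i})-\Phi(c,a_{-i})
\]
for all players $i$, actions $b,c\in\cA_i$, and profiles $a_{-i}$ of the other players.
\end{definition}

Taking expectations, $b$ is worse than $c$ against a mixed profile $x_{-i}$ exactly when
$\Phi(b,x_{-i})<\Phi(c,x_{-i})$. In an \emph{identical-interest} game, the common utility is a
potential.

\subsection{Equilibrium refinements}

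\begin{definition}[Perfect and proper equilibria]\label{def:refine}
A profile $x$ with all probabilities positive is \emph{$\eps$-proper} if, for all $i$ and
$b,c\in\cA_i$,
\[
  u_i(b,x_{-i})<u_i(c,x_{-i})\quad\Longrightarrow\quad x_i(b)\le\eps\,x_i(c).
\]
It is \emph{$\eps$-perfect} if the same hypothesis implies $x_i(b)\le\eps$. A \emph{proper}
(\emph{perfect}) \emph{equilibrium} is a limit of $\eps$-proper ($\eps$-perfect) profiles
along a sequence $\eps\to0$.
\end{definition}

Proper equilibria are perfect, since $x_i(c)\le1$. Perfect equilibria are Nash equilibria,
since an action that is suboptimal at the limit is also suboptimal near it, and so its
probability tends to $0$.

\section{Multilinear circuits, search problems, and signs of polynomials}

\paragraph{Multilinear circuits}
We use the input model of \citet{Source25}. A \emph{multilinear circuit} is a directed acyclic
graph whose leaves are variables $x_i(b)$ or rational constants, and whose other nodes are
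binary $+$ and $\times$ gates. The two inputs of a $\times$ gate must have disjoint sub-DAGs
and involve disjoint sets of players. A \emph{concise potential game} is given by its action
sets and a multilinear circuit that computes $\Phi(x)$. The first lemma is a version of their
evaluation lemma, which we prove for completeness.

\begin{lemma}\label{lem:circuit}
Give each leaf $\ell$ of a multilinear circuit with $s$ nodes a rational value
$p_\ell/q_\ell$, in lowest terms. Put $q=\prod_\ell q_\ell$ and
$h=2^s\prod_\ell\max\{|p_\ell|,q_\ell\}$. Then $q$ times the value of any node is an integer
of absolute value at most $h$. In particular, the circuit can be evaluated in polynomial time.
\end{lemma}

\begin{proof}
A node whose sub-DAG has $k$ nodes expands into a sum of at most $2^k$ products of distinct
leaves. This is clear for a leaf. If the inputs of a gate have sub-DAGs with $k',k''<k$ nodes,
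then a $+$ gate has at most $2^{k'}+2^{k''}\le2^k$ terms. For a $\times$ gate, disjointness
keeps the leaves distinct and gives at most $2^{k'+k''}\le2^k$ terms. Finally, $q$ times the
product over a set $T$ of leaves is $\prod_{\ell\in T}p_\ell\prod_{\ell\notin T}q_\ell$.
\end{proof}

\paragraph{Search problems}
A total search problem is in $\PLS$ if it reduces in polynomial time to the following one:
given Boolean circuits $S:\{0,1\}^k\to\{0,1\}^k$ and $V:\{0,1\}^k\to\mathbb{N}$, find $z$ with
$V(S(z))\le V(z)$. As in \citet{Source25}, we do not require that arbitrary solutions be
efficiently verifiable.

For membership it therefore suffices to give states of polynomial length, an integer
objective, and a list of neighbors for each state, all computable in polynomial time, such
that every local maximum yields a solution. Indeed, let $S$ move to a better neighbor when
there is one, shift the objective to be nonnegative, and read malformed strings as a fixed
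state.

\paragraph{Signs of polynomials}
Write $\|Q\|$ for the sum of the absolute values of the coefficients of a polynomial $Q$.

\begin{lemma}[Cauchy's bound]\label{lem:sign}
If $Q\in\mathbb{Z}[t]$ and $K$ is an integer with $\|Q\|<K$, then $Q(t)$ has the same sign
($-$, $0$, or $+$) for all real $t\ge K$.
\end{lemma}

\begin{proof}
If $Q\ne0$ has degree $d$, its leading term has absolute value at least $t^d$, and the other
terms contribute less than $Kt^{d-1}\le t^d$.
\end{proof}

\section{Main results}

\subsection{Complexity results for pure equilibria}

\begin{theorem}[\citealp{Source25}]\label{thm:main}
In concise potential games, finding a pure perfect equilibrium and finding a pure proper
equilibrium are both $\PLS$-complete.
\end{theorem}

\begin{proof}
Proper equilibria are perfect, so it suffices to prove membership for proper equilibria and
hardness for perfect ones.

\emph{The local search.} At a pure profile every variable is $0$ or $1$, so the numbers $q$
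and $h$ of Lemma~\ref{lem:circuit} are the same for all pure profiles. Replace $\Phi$ by
$q\Phi$, which changes no comparison of actions, and set $K=|\cA|\,h+1$. Then $K$ has
polynomially many bits, and
\begin{equation}\label{eq:K}
  \Phi(a)\in\mathbb{Z}\ \text{ for all }a\in\cA,\qquad \sum_{a\in\cA}|\Phi(a)|<K .
\end{equation}
A state is a tuple $r$ of bijections $r_i:\cA_i\to\{0,\dots,m_i-1\}$, which we call rankings.
Its neighbors are obtained by swapping the ranks of two actions of one player. For $t>1$,
define the fully mixed profile $x^t$ by
\[
  x^t_i(b)=t^{r_i(b)}/Z_i(t),\qquad Z_i(t)=1+t+\dots+t^{m_i-1}.
\]
The objective is
\[
  V(r)=\sum_{a\in\cA}\Phi(a)\,K^{\sum_j r_j(a_j)}=\Phi(x^K)\prod_jZ_j(K).
\]
The first expression shows that $V(r)$ is an integer. The second, with
Lemma~\ref{lem:circuit}, shows that it is computable in polynomial time.

\emph{Local maxima are proper.} Let $r$ be a local maximum. Fix a player $i$ and actions $b,c$
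with $r_i(b)>r_i(c)$, and put
\[
  Q(t)=\sum_{a_{-i}}\bigl(\Phi(b,a_{-i})-\Phi(c,a_{-i})\bigr)\,t^{\sum_{j\ne i}r_j(a_j)}
      =\bigl(\Phi(b,x^t_{-i})-\Phi(c,x^t_{-i})\bigr)\prod_{j\ne i}Z_j(t).
\]
If $r'$ is the neighbor that swaps $b$ and $c$, then
\[
  0\le V(r)-V(r')=\bigl(K^{r_i(b)}-K^{r_i(c)}\bigr)\,Q(K),
\]
so $Q(K)\ge0$. Each pure profile appears in $Q$ at most once, so \eqref{eq:K} gives
$Q\in\mathbb{Z}[t]$ and $\|Q\|<K$. By Lemma~\ref{lem:sign}, $Q(t)\ge0$ for every $t\ge K$.

Thus, for $t\ge K$, a higher-ranked action is never worse against $x^t_{-i}$ than a
lower-ranked one. So if one action is strictly worse than another, it has the lower rank, and
its probability is at most $1/t$ times that of the other. This says that $x^t$ is
$(1/t)$-proper. As $t\to\infty$, $x^t$ tends to the pure profile of top-ranked actions, which
is therefore a proper equilibrium.

\emph{Hardness.} \citet{Schaffer91} proved that the following problem is $\PLS$-complete:
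given a graph with nonnegative integer edge weights $w_{uv}$, find a cut whose weight cannot
be increased by moving one vertex. Make each vertex a player with actions $\{0,1\}$, and give
all players the utility
\[
  \Phi(x)=\sum_{uv\in E}w_{uv}\bigl(x_u(0)\,x_v(1)+x_u(1)\,x_v(0)\bigr).
\]
This is a multilinear circuit. A pure perfect equilibrium is a pure Nash equilibrium, and
hence such a cut.
\end{proof}

The membership proof uses the circuit only to obtain \eqref{eq:K} and to evaluate $\Phi$ at
rational mixed profiles. It applies to any representation in which these two tasks take
polynomial time.

\begin{remark}[Equal trembles]
The definition of perfection in \citet{Source25} can be read as also requiring every action to
have probability at least $\eps$. The same proof covers this stricter reading. Replace player
$i$'s weights $1,t,\dots,t^{m_i-1}$ by $1,\dots,1,t-m_i+1$, so that $Z_i(t)=t$, and replace
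$K$ by $K'=|\cA|K>m_i$. Each weight of player $j$ has norm at most $m_j$, so $\|Q\|<K'$.
Swapping the heavy action $b$ with another action $c$ lowers $V$ by $(K'-m_i)\,Q(K')$. Hence,
at a local maximum and for all $t\ge K'$, the heavy action is a best response and every other
action has probability exactly $1/t$.
\end{remark}

\paragraph{Polytope games}
In a polytope game, $\cA_i$ is a possibly exponential set of rational points, accessed through
linear optimization. Rankings are then too long to store, but for perfection a single action
per player is enough. The model and the proof are in Appendix~\ref{app:polytope}.

\begin{theorem}[\citealp{Source25}]\label{thm:polytope}
Finding a pure perfect equilibrium of a concise polytope potential game is in $\PLS$.
\end{theorem}

\subsection{Complexity results for mixed strategies}

A perturbation with polynomially many bits sufficed above because the search visits only
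profiles with explicit polynomial weights. For arbitrary mixed equilibria it does not suffice.
Let $\Gamma^{(\eps)}$ be the game $\Gamma$ with every action required to have probability at
least $\eps$.

\begin{theorem}\label{thm:mixed}
For every $n\ge1$ there are identical-interest games $\Gamma$ as follows.
\begin{enumerate}
\item[(a)] $\Gamma$ has $4n+1$ players with two actions each. For every
$\eps\in[2^{-2^n},1/2]$, some Nash equilibrium of $\Gamma^{(\eps)}$ is at $\ell_\infty$
distance at least $1-\eps\ge1/2$ from every Nash equilibrium of $\Gamma$.
\item[(b)] $\Gamma$ has three players with at most $2n+2$ actions each. For every
$\eps\in[2^{-2^n},1/(4n)]$, the same holds with distance at least $1-(2n+1)\eps\ge1/4$.
\end{enumerate}
\end{theorem}

The corresponding theorems of \citet[Appendix C.2]{Source25} state distances $1/2$ and
$\Omega(1/n)$. Their construction performs repeated squaring. To stay multilinear, it keeps a
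copy of each variable and adds a further player to enforce each copy. We keep their
multipliers and penalty terms, but use the recurrence $x_k=x_{k-1}x_{k-2}$, which is already
multilinear and has Fibonacci exponents. The copies and their enforcers disappear, and one
argument gives both parts (Appendix~\ref{app:mixed}).

\section{Further related work}

\paragraph{Complexity of equilibrium refinements}
Verifying a perfect equilibrium is $\mathsf{NP}$-hard with three players \citep{Hansen10},
even when their interests are identical \citep{Source25}. This is consistent with
Theorem~\ref{thm:main}, whose proof finds a ranking that certifies its output.
\citet{Hansen18} study proper equilibria in normal-form and polymatrix games. \citet{Zhang26}
treat extensive-form games, and show that finding a proper equilibrium of a polytope game is
$\mathsf{NP}$-hard, so Theorem~\ref{thm:polytope} is unlikely to extend to properness. The
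existence of pure perfect equilibria in potential games is due to \citet{Carbonell14}. Lower
bounds like Theorem~\ref{thm:mixed} were first proved, for general games, by
\citet{Etessami10}.

\paragraph{Numerical perturbations}
Replacing a symbolic $\eps$ by a number beyond which no sign changes is a known device, and
packing a polynomial into one integer by evaluating it is Kronecker substitution.
\citet{Farina17} and \citet{Farina18} use such numerical perturbations for linear
complementarity problems and linear programs. \citet[Appendix C.1]{Source25} apply the former
to mixed equilibria of polymatrix games. \citet{Ganzfried26} combines geometric weights, an
exchange argument, and sign stability to compute extensive-form proper equilibria of
two-player zero-sum games. These arguments control the bases of a linear system. Ours controls
only the payoff difference between two actions, which is why it works for any number of
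players and any degree of the potential.

\section{Conclusions and future research}

A pure proper equilibrium of a potential game can be read off any local maximum of one
explicit integer function on rankings, and $\PLS$-completeness follows in a few lines. We have
not revisited the other results of \citet{Source25}, such as those on quasi-perfect and
extensive-form perfect equilibria. They ask whether their polynomial-time algorithms for
structured congestion games extend from perfect to proper equilibria. It would be interesting
to know for which classes of games a local maximum of $V$ can be found in polynomial time.

\appendix

\section{Perfect equilibria of polytope games}\label{app:polytope}

The model is that of \citet[Appendix B.3]{Source25}. Each $\cA_i$ is a finite subset of
$\mathbb{Q}^d$, with a known polynomial bound on the description length of its points. We are
given a rational point $o_i$ in the interior of the convex hull of $\cA_i$. We are also given
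a deterministic polynomial-time oracle that maps a rational vector $u$ to a maximizer of
$\langle u,\cdot\rangle$ in $\cA_i$. The potential is a multilinear circuit in the players'
coordinates. It is affine in each player's vector, so its expectation under a mixed profile is
its value at the players' means. Perfection refers to the normal-form game with action sets
$\cA_i$.

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
For $a\in\cA$ and $t>0$, put $y^t_i=(t\,a_i+o_i)/(t+1)$ and
\[
  P_a(t)=(t+1)^n\,\Phi(y^t)=\sum_{T\subseteq[n]}t^{|T|}\,\Phi(a_T,o_{-T}).
\]
Let $q(z)$ be the product of the leaf denominators on input $z$. By Lemma~\ref{lem:circuit},
we can compute an integer $H$ with polynomially many bits such that $q(z)\le H$ and
$|\Phi(z)|\le H$ whenever every $z_i$ lies in $\cA_i\cup\{o_i\}$. For $a,a'\in\cA$, the
integer $D=q(a)\,q(a')\,q(o)\le H^3$ is a multiple of every $q(a_T,o_{-T})$ and every
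$q(a'_T,o_{-T})$. Hence $D(P_{a'}-P_a)$ is an integer polynomial of norm less than
$K=2^{n+1}H^4+1$. This has two consequences.
\begin{enumerate}
\item[(i)] The sign of $P_{a'}-P_a$ is constant on $[K,\infty)$, by Lemma~\ref{lem:sign}.
\item[(ii)] If $P_{a'}(K)>P_a(K)$, the gap is at least $H^{-3}$. So the integer objective
$V(a)=\lfloor H^3P_a(K)\rfloor$ satisfies $V(a')>V(a)$.
\end{enumerate}

The profile $a$ has one neighbor for each player $i$. To find it, compute the linear part of
$\Phi(\cdot,y^K_{-i})$ with $d+1$ evaluations, and replace $a_i$ by the oracle's answer to
this vector. These queries have polynomially bounded length. We store each action as a query
that produces it, so that every state represents a profile in $\cA$.

Let $a$ be a local maximum. For every $b\in\cA_i$,
\[
  P_{(b,a_{-i})}(t)-P_a(t)=t\,(t+1)^{n-1}\bigl(\Phi(b,y^t_{-i})-\Phi(a_i,y^t_{-i})\bigr).
\]
At $t=K$ the oracle's answer maximizes this expression over $b$, and by (ii) the maximum is
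not positive. By (i), $a_i$ is then a best response to $y^t_{-i}$ for every $t\ge K$.

Being interior, $o_i$ is the mean of a distribution $\lambda_i$ with full support on $\cA_i$.
Let player $i$ play $a_i$ with probability $t/(t+1)$ and sample from $\lambda_i$ otherwise.
This profile is fully mixed, has means $y^t$, and gives every action other than $a_i$
probability at most $1/t$. It is therefore $(1/t)$-perfect for $t\ge K$, and it tends to $a$
as $t\to\infty$.
\end{proof}

\section{A doubly exponential lower bound without squaring}\label{app:mixed}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Let $N=2n$. The variables are $x_1,\dots,x_N$, $c_1,\dots,c_N$, and $\tau$. Fix the constants
$x_{-1}=x_0=1/2$, and set
\[
  \Phi=\sum_{k=1}^N(\tau-c_k)\,g_k-2x_N-2N\tau,\qquad g_k=x_k-x_{k-1}x_{k-2}.
\]
Each variable is the probability of an action. Every player has one further action,
\emph{idle}, whose probability does not occur in $\Phi$. In (a), each variable has its own
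player. In (b), one player owns the $x_k$ with $k$ odd, one owns those with $k$ even, and the
third owns $c_1,\dots,c_N$ and $\tau$.

In both cases, no monomial contains two variables of the same player. So $\Phi$ is the
expected utility of an identical-interest game, and the partial derivative in a variable is
the advantage of that action over idling. At every profile,
\[
  \frac{\partial\Phi}{\partial c_k}=-g_k,\qquad
  \frac{\partial\Phi}{\partial x_N}=\tau-c_N-2<0,\qquad
  \frac{\partial\Phi}{\partial\tau}=\sum_kg_k-2N<0 .
\]

\emph{Equilibria of $\Gamma$.} Every Nash equilibrium has $x_N=0$. If $k\ge1$ is the least
index with $x_k=0$, then $g_k<0$. So the action $c_k$ is strictly better than idling, and its
owner idles with probability $0$.

\emph{An equilibrium of $\Gamma^{(\eps)}$.} Set $\tau=c_1=\dots=c_N=\eps$ and
$x_k=\max\{\eps,x_{k-1}x_{k-2}\}$ for $k=1,\dots,N$. By induction,
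$x_k=\max\{\eps,2^{-e_k}\}$, where $e_{-1}=e_0=1$ and $e_k=e_{k-1}+e_{k-2}$. Since
$e_k\ge2e_{k-2}$, we have $e_N\ge2^n$, and so $x_N=\eps$.

This profile is feasible. In (a), all variables lie in $[\eps,1/2]$. In (b), $e_k\ge k+1$, so
the variables of each of the first two players sum to at most $n\eps+1/2\le3/4$. Those of the
third sum to $(2n+1)\eps\le3/4$. Each player thus idles with probability at least
$1/4\ge\eps$.

The derivative in $x_k$ vanishes for $k<N$, because every $\tau-c_j$ is zero. The other
variables equal $\eps$ and have nonpositive derivatives, because every $g_k\ge0$. So only best
responses have probability above $\eps$, and the profile is a Nash equilibrium of
$\Gamma^{(\eps)}$.

In this profile, the owner of any $c_k$ idles with probability $1-\eps$ in (a) and
$1-(2n+1)\eps$ in (b). In every Nash equilibrium of $\Gamma$, one such owner never idles. This
gives the stated distances.
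\end{proof}

\end{document}
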